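\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\amax}{\alpha_{\max}}

\begin{document}

\title{Confluence of 2-Dimensional Temperature-1 Tile Assembly Systems Is Decidable in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A confluent (directed) tile assembly system at temperature 1 in the plane is known to have a semi-linear maximal assembly, and so it cannot compute. We prove a polynomial version of this theorem that does not assume confluence. If a system has no conflict within a polynomial distance of its seed, then it has no conflict at all. Its maximal assembly is then a union of sets $z+\N v+\N v'$ with polynomially bounded $z$, $v$ and $v'$. One algorithm decides confluence and finds this description in polynomial time, for any finite seed. This answers a question of Durand-Lose, Hoogeboom and Jonoska, and of Meunier, Regnault and Woods. The proof shows that a path going far from the seed either becomes periodic or forces exponentially many distinct tiles into a small rectangle.
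\end{abstract}

\renewcommand{\abstractname}{Keywords}
\begin{abstract}
Tile assembly system; Temperature 1; Confluent (directed) system; Semi-linear set; Polynomial time.
\end{abstract}

\section{Introduction}

Winfree's abstract tile assembly model \cite{Win} describes the growth of crystals made of DNA tiles. Square tiles with glues on their sides attach one by one to a seed. At temperature 2 a tile may have to wait for two matching neighbours, and this cooperation suffices to simulate Turing machines. At temperature 1 a single match is enough, and the model was long suspected to be weak \cite{RW}. A system is \emph{confluent}, or \emph{directed}, if every order of attachment leads to the same maximal assembly $\amax$. Confluent temperature-1 systems become universal when given a third dimension \cite{CFS} or one repulsive glue \cite{PSS}, so any limit on their power must use the geometry of the plane.

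Doty, Patitz and Summers \cite{DPS} showed that $\amax$ is semi-linear under a pumping hypothesis. Durand-Lose, Hoogeboom and Jonoska \cite{DHJ} removed the hypothesis. Their main theorem states that the $\amax$ of a confluent system is a grid or is generated by a finite automaton, called a quipu, and that a search for this automaton terminates. They give no bound on its size or on the length of the search.

Later work made parts of this picture quantitative. For a tile set $T$ and a seed $\sigma$, Meunier, Regnault and Woods \cite{MRW} proved that a path of width $(8|T|)^{4|T|+1}(5|\sigma|+6)$ can be pumped or blocked. Meunier and Regnault \cite{MR} combined this bound with \cite{DPS} to classify the maximal assemblies of confluent systems. Their description is polynomial in the doubly periodic case, and otherwise rests on the exponential bound. Ivanov and Regnault \cite{IR} proved that a \emph{finite} $\amax$ has width and height at most $7|\sigma|+58|T|+30$. These descriptions of $\amax$ all take confluence as given. Whether confluence itself is decidable is asked in both \cite{DHJ} and \cite{MRW}.

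We prove (Theorem~\ref{thm:main}) that a system is confluent as soon as it has no conflict within a distance of the seed that is polynomial in $|T|$ and $|\sigma|$. In that case $\amax$, finite or infinite, is a union of polynomially many linear sets with polynomially bounded data. Both the test and the description are computable in polynomial time. To our knowledge neither the decidability of confluence nor a polynomial bound for general infinite assemblies was known. Our exponent is large, and for finite assemblies the bound of \cite{IR} is sharper. No linear bound is possible for our problem, since the first conflict can lie at cubic distance (Example~\ref{ex:cubic}).

The proof follows the lower envelope of a rightmost path. Whenever a glue repeats on the envelope, the path either continues periodically or forks. Each fork copies all the later ones, so there is room for only logarithmically many forks, and a long periodic stretch must appear. A branch growing from such a stretch is disjoint from its own translates. We use this in an induction on the rank of a lattice of translations, which ends after two steps.

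Several ingredients come from earlier work. Visible glues and rightmost paths are from \cite{MW,MRW}. Comparing two translated paths and keeping the one on the right is the co-growth of \cite{DHJ}, and our use of cuts is in the spirit of the window movie lemma \cite{MPSTWW}. Combs, and the crossing of an arc with its translate, appear in \cite{DPS}. That doubly periodic assemblies are controlled by their tile types is shown in \cite{MR}. The test inside a finite box is essentially that of \cite{ACG}. The count of forks, the bounds obtained from cuts and the induction on the rank are the new steps. We reprove what we need, and rely only on the Jordan curve theorem and a standard bound for integer programs.

Section~\ref{sec:def} gives the definitions. Section~\ref{sec:long} finds periodic structure along every path that goes far from the seed. Section~\ref{sec:struct} describes what can grow from that structure. Section~\ref{sec:main} carries out the induction and gives the algorithm, and Section~\ref{sec:concl} concludes.

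\section{Definitions}\label{sec:def}

We use the maximum norm and write $B_\rho=[-\rho,\rho]^2$. A \emph{polynomial} bound in a parameter $s\ge2$ is a bound $s^C$ with $C$ an absolute constant. A \emph{lattice} is a subgroup of $\Z^2$, possibly $\{0\}$. Besides Cramer's rule we use the following result.

\begin{lemma}[small solutions \cite{Pap}]\label{lem:small}
If a system of $m$ linear equations in $k$ unknowns, with integer coefficients and right-hand sides bounded by $a$, has a solution in $\N^k$, then it has one with entries at most $k(ma)^{2m+1}$.
\end{lemma}

Unknowns in $\Z$ and inequalities reduce to this form. We only use it with $m$ and $k$ bounded by absolute constants.

\paragraph{Paths.}
Fix a set $T$ of $n$ tile types, each with a glue on every side. A \emph{tile} is a type placed at a position of $\Z^2$. Two neighbouring tiles \emph{bind} if their abutting glues match. A \emph{walk} is a sequence of tiles in which consecutive tiles bind, and a \emph{path} is a walk with no repeated position. We draw walks as polygonal curves. The words \emph{meet}, \emph{avoid} and \emph{disjoint} refer to positions, and $\dom$ denotes the set of positions.

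Two distinct tiles \emph{conflict} if they have the same position. A set of tiles without conflicts is \emph{consistent}. Erasing loops turns a consistent walk into a path with the same ends.

A \emph{periodic path} is a bi-infinite path $\Pi$ with $\Pi_{i+q}=\Pi_i+w$ for all $i$. We call $q\ge1$ its \emph{period} and $w$ its \emph{vector}. It divides the plane into a left and a right side. An \emph{arc} of $\Pi$ is a path that meets $\Pi$ exactly at its two ends. Its \emph{span} is the absolute difference of their indices on $\Pi$.

\begin{lemma}[arcs]\label{lem:arc}
An arc of span greater than $q$ and its translate by $w$ share a position that is not on $\Pi$.
\end{lemma}
\begin{proof}
They lie on the same side of $\Pi$ and their four ends alternate along $\Pi$, so they cross. Curves made of grid edges can only cross at lattice points.
\end{proof}

\paragraph{Tile assembly systems.}
A \emph{temperature-1 tile assembly system} (1-TAS) is a pair $(T,\sigma)$. The \emph{seed} $\sigma$ is a finite consistent set of tiles connected by bonds, whose types need not belong to $T$. An assembly is \emph{producible} if it is obtained from $\sigma$ by repeatedly adding, at an empty position, a tile of $T$ that binds to a tile already present. The 1-TAS is \emph{confluent} if no two producible assemblies conflict. Their union is then $\amax$.

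We need a slightly more general object. A \emph{system} $S=(O,I)$ consists of a finite, nonempty, connected set $O\subset\Z^2$, the \emph{obstacle}, and a set $I$ of tiles placed next to $O$ and outside it. An \emph{$S$-path} starts in $I$ and avoids $O$. Let $F(S)$ be the set of tiles on $S$-paths, and $F_\rho(S)$ the set of tiles on $S$-paths contained in $B_\rho$. We write $(O,e)$ when $I=\{e\}$.

The system of a 1-TAS has $O=\dom\sigma$, and $I$ consists of the tiles outside $O$ that bind to $\sigma$. Every tile added to a producible assembly lies on an $S$-path, and every $S$-path can be added to $\sigma$. Hence the 1-TAS is confluent exactly when $F(S)$ is consistent, and then $\amax=\sigma\cup F(S)$.

A \emph{guard} of a tile $z\in F_\rho(S)$ is a position, other than that of $z$, that lies in $O$ or on every $S$-path to $z$ inside $B_\rho$.

\begin{lemma}[extension]\label{lem:ext}
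Suppose that $F=F_\rho(S)$ is consistent.
\begin{enumerate}
\item[(a)] If a walk in $F$ leads from $I$ to $z$ and avoids a position $p\in B_\rho\setminus O$, then every tile at $p$ that binds to $z$ is in $F$.
\item[(b)] A path inside $B_\rho$ that starts at $z\in F$ and avoids the guards of $z$ lies in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), erase the loops and append the tile. For (b), add the tiles one at a time. The position of the next one is not a guard, so some $S$-path in $B_\rho$ reaches $z$ without visiting it. Follow this path and then the tiles already added, and apply (a).
\end{proof}

\paragraph{Thin sets.}
For a lattice $\Lambda$, a set of tiles is \emph{$\Lambda$-thin} if no two distinct tiles in it have positions congruent modulo $\Lambda$. Thin sets are consistent, and $\{0\}$-thin means consistent.

\begin{lemma}[thin translates]\label{lem:thin}
There is a polynomial $N$ with the following property. Let $\Lambda,\Lambda_1$ have bases in $B_s$ and let $D$ be a nonempty set of tiles in $B_s$. Suppose that the sets $D+v$, for $v\in\Lambda_1\cap B_{N(s)}$, are pairwise disjoint and have a $\Lambda$-thin union. Then $\Lambda\cap\Lambda_1=\{0\}$ and $D$ is $(\Lambda+\Lambda_1)$-thin.
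\end{lemma}
\begin{proof}
If $\Lambda\cap\Lambda_1\ne\{0\}$, it contains a nonzero $v$ of polynomial size, and $z,z+v$ violate thinness for $z\in D$. Now suppose that the position of $z'\in D$ is that of $z\in D$ plus $\lambda+v$, with $\lambda\in\Lambda$ and $v\in\Lambda_1$. By Cramer's rule $v$ has polynomial size. Thinness gives $z'=z+v$, and disjointness gives $v=0$.
\end{proof}

\paragraph{Combs.}
Our combs carry a bound on the room needed to grow them.

\begin{definition}[comb]
A \emph{comb of $S$ of size $\rho$} consists of a tile $z$ and two walks in $B_\rho$: a \emph{backbone} $C$ from $z$ to $z+v$ and a \emph{tooth} $C'$ from $z$ to $z+v'$. Either $v'=0$, or $v$ and $v'$ are linearly independent. We require
\[
(C+iv)\cup(C'+iv+jv')\subseteq F_{\rho(1+i+j)}(S)\qquad\text{for all }i,j\in\N .
\]
The comb \emph{covers} the tiles $z+iv+jv'$. Its \emph{vectors} are the nonzero ones among $v,v'$.
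\end{definition}

Each tile of $F_\rho(S)$ is covered by a comb of size $\rho$ with $v=v'=0$.

\begin{lemma}[combs]\label{lem:comb}
Let $\Lambda$ have a basis in $B_\rho$, and let $\mathcal C$ be the set of tiles covered by combs of $S$ of size $\rho$. There is a polynomial $N$ such that:
\begin{enumerate}
\item[(a)] $\mathcal C\cap B_\rho\subseteq F_{N(\rho)}(S)$;
\item[(b)] if $F_{N(\rho)}(S)$ is $\Lambda$-thin, so is $\mathcal C$;
\item[(c)] if $F(S)$ is $\Lambda$-thin, then the vectors of any comb together with a basis of $\Lambda$ are linearly independent.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), Cramer's rule bounds $i$ and $j$. For (b), a violation of thinness between two given combs is a solution of two linear equations in at most six unknowns. If the two types are equal, we also require one coordinate of the element of $\Lambda$ to be positive or negative. Lemma~\ref{lem:small} gives a violation with polynomial indices. For (c), a linear dependence would give two covered tiles that differ by a nonzero element of $\Lambda$.
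\end{proof}

\paragraph{The induction.}
A pair $(S,\Lambda)$ has \emph{size} $s$ if $s\ge\max(2,n)$, $O\subset B_s$ and $\Lambda$ has a basis in $B_s$. We move the origin whenever convenient. We shall prove the following statement for $r=2,1,0$ in turn.

\begin{quote}
$\mathrm H(r)$. There is a polynomial $\rho_r$ with the following property. Let $(S,\Lambda)$ have size $s$, with $\Lambda$ of rank $r$. If $F_{\rho_r(s)}(S)$ is $\Lambda$-thin, then $F(S)$ is $\Lambda$-thin and each of its tiles is covered by a comb of size $\rho_r(s)$.
\end{quote}

\section{Every Long Path Leads to a Periodic Structure}\label{sec:long}

Throughout this section $S=(O,I)$ is a system with $O\subset B_s$ and $s\ge\max(2,n)$, and $R\ge s^C$ is an integer. Finitely many fixed polynomials in $s$ and $\log R$ occur below, and the constant $C$ is chosen so that each is less than $R^{1/10}$. We assume that $F=F_{R^2}(S)$ is consistent. We are given a finite $S$-path $Z$ that does not conflict with $F$ and whose last tile is not in $F$. We shall reroute $Z$, keeping its last tile. An $S$-path inside $B_{R^2}$ is called \emph{confined}, and guards refer to this box.

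\subsection{A rightmost path}

Let $z_1$ be the last tile of $Z$ in $F$. The later tiles avoid $\dom F$, so by Lemma~\ref{lem:ext}(a) $z_1$ is on the boundary of $B_{R^2}$. Replace the part of $Z$ up to $z_1$ by a confined path.

Let $z_2$ be the first tile of $Z$ that is outside $B_R$ and lies on every confined path to $z_1$. It exists because $z_1$ qualifies. The guards of $z_2$ lie in $B_R$. A confined path to $z_2$ avoids the part of $Z$ after $z_2$, since otherwise a confined path to $z_1$ would miss $z_2$. It can therefore be continued along $Z$.

\begin{lemma}[distant guards]\label{lem:guards}
Every tile on a confined path to $z_2$ has all its guards in $B_R$.
\end{lemma}
\begin{proof}
Let $z$ be such a tile and $p\notin O$ a guard of $z$. Then $p$ precedes $z$ on the path. If some confined path to $z_2$ avoided $p$, we could follow it and walk back to $z$ without visiting $p$. So $p$ is a guard of $z_2$.
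\end{proof}

The case where some confined path to $z_2$ leaves $B_{2R}$ will be the first outcome of Proposition~\ref{prop:long}. \emph{Until that proposition, we assume that all confined paths to $z_2$ stay in $B_{2R}$.} After a rotation, $z_2$ lies in the half-plane $x>R$.

Let $E$ be the last tile of $Z$ that is reached by a confined path within $x\le R$, and let $P^+$ be the part of $Z$ after $E$. The tile $E$ precedes $z_2$, and its abscissa is $R$ by Lemma~\ref{lem:ext}(a) applied within this half-plane. Let $\mathcal P$ be the set of confined paths to $E$ within $x\le R$. Each of them avoids $P^+$ and can be continued by it. In particular it lies in $B_{2R}$.

Let $P\in\mathcal P$ and let $c$ be an integer with $s<c<R$. The \emph{low edge $c$} of $P$ is the lowest edge of $P$ that crosses the line $x=c+\frac12$. Let $\ell_c$ be the ray going south from its midpoint. Suppose that this edge points east. Let $\gamma_c$ be the simple curve that comes up along $\ell_c$, follows $P$ to $E$, and leaves along the ray going east from $E$. Let $\Omega_c$ be the open region on its right. The obstacle and the earlier part of $P$ form a connected set that reaches $\gamma_c$ from the left and never crosses it. Hence $\Omega_c$ avoids both $O$ and $P$.

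\begin{lemma}[low edges]\label{lem:low}
Up to a reflection in the horizontal axis, the low edge $s+1$ of some $P\in\mathcal P$ points east. For any such $P$, all low edges point east and occur in the order of their columns.
\end{lemma}
\begin{proof}
Suppose that the lowest and the highest crossings of the line $x=s+\frac32$ both point west. They are distinct, since a single crossing points east. Join them along $P$ and add the vertical rays going away from them. After the later crossing, $P$ is on the western side of this curve. Neither the rest of $P$ nor the ray east of $E$ crosses the curve, which is absurd. This proves the first claim.

Now let the low edge $c$ point east and let $c'>c$. Far to the south, $\ell_{c'}$ is in $\Omega_c$. Going north, it first meets $P$ on $\gamma_c$ and from the right. So the low edge $c'$ points east and comes later.
\end{proof}

Fix such a path. Consider the members of $\mathcal P$ that coincide with it up to and including its low edge $s+1$, and have the same low edge $s+1$. Order them by comparing turns at the first tile where they separate. From now on $P$ is the rightmost of them, and $\Omega=\Omega_{s+1}$. The low edge $c$ goes from $P_{t_c-1}$ to $P_{t_c}$. For $c<c'$ the ray $\ell_{c'}$ divides $\Omega_c$ into $\Omega_{c'}$ and a region $U_{c,c'}$ between the two rays.

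\begin{lemma}[no detour]\label{lem:detour}
\leavevmode
\begin{enumerate}
\item[(a)] No walk in $F\cap\{x\le R\}$ joins two distinct tiles of $P$ through $\Omega$.
\item[(b)] Let $Q$ be a path in $B_{R^2}\cap\{x\le R\}$ that starts with the low edge $c$ and does not meet $\ell_c$ again. Suppose that $Q$ follows $P$ up to a tile other than $E$ and then leaves it to the right. Then the rest of $Q$ lies in $\Omega_c$ and in $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), erase loops and substitute the resulting path for the part of $P$ between its ends. The new path is among those considered above, and it is to the right of $P$.

In (b), until $Q$ returns to $\gamma_c$ it lies in $\Omega_c$, so it extends an initial part of $P$ to a confined path. A return can only occur at a later position of $P$. The returning tile would then be in $F$, hence equal to the tile of $P$ there. This contradicts (a).
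\end{proof}

\subsection{Cuts}

A \emph{cut} is a segment whose inner points lie in $\Omega$ and whose ends are inner points of edges of $P$. The part of $P$ between its ends is its \emph{cap}. The cut and the cap enclose a bounded part of $\Omega$. The \emph{entry} of the cut is the edge on which the cap starts, viewed as an ordered pair of tiles.

\begin{lemma}[equal cuts]\label{lem:cut}
If a translation maps one cut onto another and the entry of the first onto the entry of the second, then the two caps have the same length.
\end{lemma}
\begin{proof}
Superpose the caps by the translation. As long as their positions agree, their types agree too, since otherwise we could build a confined path in conflict with $P$. Suppose that their positions separate. Then one cap turns right from the other. Translate so that the other is in its true place on $P$.

The turning cap enters the region enclosed by the true cap and the cut. It does not cross the cut, and it must reach the far end of the cut. So it meets the true cap again, first at a later position. Up to and including that tile it extends an initial part of $P$ to a confined path within $x\le R$. This contradicts Lemma~\ref{lem:detour}(a).
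\end{proof}

We find cuts as follows. Let a region be bounded by a simple polygonal curve, and let a transversal line separate a boundary point $z$ from the far southern part of the region. A curve in the region from $z$ to the far south crosses the line an odd number of times. It therefore crosses some component of the line's intersection with the region an odd number of times, and this component separates $z$ from the far south. Cuts obtained in this way for the same $z$ on distinct parallel lines have strictly nested caps. Their caps have different lengths.

The \emph{excursion $c$} is the part of $P$ between the midpoints of the low edges $c$ and $c+1$. For a positive integer $D$, it is \emph{$D$-long} if it contains a tile whose abscissa differs from $c+1$ by more than $D$.

\begin{lemma}[few long excursions]\label{lem:exc}
At most $64n^2(R/D)^2$ excursions are $D$-long.
\end{lemma}
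\begin{proof}
If the excursion $c$ is $D$-long, then $D$ vertical lines with half-integer abscissas separate one of its tiles from $\ell_c$ and $\ell_{c+1}$. They give $D$ cuts in $U_{c,c+1}$ with nested caps. These cuts have integer lengths. Up to translation a horizontal entry can be chosen in at most $2n^2$ ways, and the cut starts on its right side. By Lemma~\ref{lem:cut}, at most $2n^2$ of the cuts have any given length. Their total length is thus at least $D^2/(4n^2)$.

The regions $U_{c,c+1}$ are disjoint. All the cuts lie in $B_{2R}$, where the vertical half-integer lines have total length $16R^2$. The bound follows.
\end{proof}

\subsection{Counting forks}

Put
\[
m=\lceil3\log_2R\rceil,\qquad M=\lfloor R/(2^{17}n^2m)\rfloor .
\]
Call $(c,c')$ a \emph{pair} if $c<c'\le c+n^2$, the low edge $c'$ is a translate of the low edge $c$ (types included), and the part of $P$ between them stays within horizontal distance $M/10$ of column $c$. Let $w$ be the translation and $q=t_{c'}-t_c$. Then $1\le w_x\le n^2$ and $|w_y|\le4R$. Let $f\ge t_{c'}$ be the largest index of $P$ such that
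\[
P_{i+q}=P_i+w\qquad\text{for }t_c-1\le i\le f-q .
\]

\begin{lemma}[long repetition]\label{lem:rep}
Some pair satisfies $f\ge t_{c+M}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exc}, at most $2^{12}n^2$ excursions are $\lceil R/8\rceil$-long. So there are columns $c_i=c_0+2iM$, $0\le i\le m$, in $[R/4,R/2]$ such that the part $P^\circ$ of $P$ from the low edge $c_0$ to the low edge $c_m$ stays in $x\le3R/4$. By the same lemma only $O(n^6m^2)$ excursions are $\lfloor M/20\rfloor$-long. Each interval $[c_i,c_i+M]$ therefore contains $n^2+1$ consecutive columns without such an excursion, and hence a pair. For each $i<m$ fix one, with vector $w_i$. Suppose that all these pairs have $f<t_{c+M}$.

For such a pair, $P_{f+1}$ and $P_{f+1-q}+w$ are distinct tiles. Their positions differ, since otherwise we would get a confined path in conflict with $P$. Thus one of them turns right from the other. We say that the pair has sign $+$ if $P_{f+1-q}+w$ is the one on the right, and sign $-$ otherwise.

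For $i=m,\dots,0$ we construct a family $\mathcal Q_i$ of $2^{m-i}$ paths in $F$ with distinct last tiles. Each starts with the low edge $c_i$ and follows $P$. It then either stops, or leaves $P$ to the right and stays in $\Omega_{c_i}$. Each of its tiles is a tile of $P^\circ$ shifted by a signed sum of some of $w_i,\dots,w_{m-1}$. This last property keeps all the paths in $B_{R^2}\cap\{x\le R\}$.

The family $\mathcal Q_m$ consists of the low edge $c_m$ alone. Given $\mathcal Q_{i+1}$, let $(c,c')$ be the pair chosen for $i$, and note that $f<t_{c_{i+1}}$. We make a copy of each $Q\in\mathcal Q_{i+1}$.
\begin{itemize}
\item For sign $+$, extend $Q$ backwards along $P$ to the low edge $c$ and translate it by $w$. The result starts with the low edge $c'$, does not meet $\ell_{c'}$ again, and leaves $P$ to the right at $P_f$.
\item For sign $-$, extend $Q$ backwards to the low edge $c'$ and translate it by $-w$. The result starts with the low edge $c$, does not meet $\ell_c$ again, and leaves $P$ to the right at $P_{f-q}$.
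\end{itemize}
By Lemma~\ref{lem:detour}(b), the rest of each copy lies in $F$ and in $\Omega_{c_i}$. The family $\mathcal Q_i$ consists of the originals and the copies, all extended backwards to the low edge $c_i$.

The copies have distinct last tiles because the originals do. A copy ends in $\Omega$ and leaves $P$ at an index at most $f$. An original either ends on $P$ or leaves it at an index greater than $f$. By Lemma~\ref{lem:detour}(a), a copy and an original cannot end at the same tile. This completes the construction.

The paths of $\mathcal Q_0$ end at $2^m\ge R^3$ distinct positions. Each is the position of $P_{t_{c_m}}$ plus a signed sum of some of the $w_i$. There are at most $(2mn^2+1)(8mR+1)<R^3$ such positions, a contradiction.
\end{proof}

Fix a pair given by Lemma~\ref{lem:rep}. Let $\Pi$ be the bi-infinite walk with $\Pi_{i+q}=\Pi_i+w$ and $\Pi_i=P_{t_c-1+i}$ for $0\le i\le q$. The \emph{band} is the strip $c+0.2M\le x\le c+0.7M$.

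\begin{lemma}[short period]\label{lem:short}
The walk $\Pi$ is a periodic path. Within the band, $\Pi$ is part of $P$ and its right side is contained in $\Omega$. Moreover $|w|\le q=O(n^{14}\log^3R)$.
\end{lemma}
\begin{proof}
The piece $\delta_j=\Pi_{[jq,(j+1)q]}$ lies within horizontal distance $M/10$ of column $c+jw_x$. The low edge $c+M$ lies in a piece with $jw_x\ge0.9M$. So the part of $P$ between the low edges $c$ and $c+M$ contains every $\delta_j$ with $0\le jw_x\le0.8M$. Two pieces that meet satisfy $|j-j'|w_x\le M/5$ and can be translated together into this range. Hence $\Pi$ is a path.

The range also contains every piece that meets the band. In the band, $U_{c,c+M}$ and the right side of $\Pi$ thus have the same boundary, and both contain the far south. They coincide there. Finally, the pieces in the range lie in $B_{2R}$, so $|w_y|=O(Rn^2/M)$ and $|w|=O(n^4\log R)$.

It remains to bound $q$. The form $h(x,y)=w_xy-w_yx$ is invariant under $w$. Let $z$ be a tile of $\Pi$ that maximizes $h$ and belongs to a piece at the middle of the band. Take a half-integer $\eta$ between the minimum and the maximum of $h$ on $\Pi$. The line $h=\eta$ meets $\Pi$ periodically, so its components in the right side of $\Pi$ are no longer than $w$. One of them separates $z$ from the far south. It does not cut off any tile minimizing $h$, so its ends lie less than one period from $z$ along $\Pi$. It is therefore a cut, with $z$ on its cap.

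Up to translation such a cut has at most $4n^2$ possible entries, at most $|w|$ possible starting points on the entry, and at most $2|w|$ possible lengths. By Lemma~\ref{lem:cut}, there are at most $8n^2|w|^2$ values of $\eta$. Each integer level of $h$ contains at most $|w|$ lattice points modulo $w$, and the $q$ tiles of a period are distinct modulo $w$. Hence $q\le9n^2|w|^3$.
\end{proof}

\begin{proposition}\label{prop:long}
Under the hypotheses stated at the start of this section, some $S$-path $Z'$ has the same last tile as $Z$ and satisfies one of the following.
\begin{enumerate}
\item[(i)] $Z'$ leaves $B_{2R}$. Its first tile outside $B_{2R}$ and the $n$ tiles before it have all their guards in $B_R$.
\item[(ii)] $Z'$ starts with $X\Pi_{[0,q]}\subset B_{2R}$, where $\Pi$ is a periodic path of period $q$ and $X\Pi_{[0,\infty)}$ is an $S$-path.
\item[(iii)] $Z'$ starts with $X\delta e$, where $X\delta\subset B_{3R}$ and $e$ is a tile. The path $\delta$ has $O(n^{14}\log^3R)$ tiles, and its last tile is its first translated by some $w\ne0$. Let $D$ be the set of tiles on $(\dom\delta,e)$-paths that stay within distance $\sqrt R$ of the last tile of $\delta$. For some $j_0$, the sets $D+jw$ with $|j-j_0|\le\sqrt R$ are pairwise disjoint subsets of $F$.
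\end{enumerate}
\end{proposition}
\begin{proof}
If a confined path to $z_2$ leaves $B_{2R}$, Lemma~\ref{lem:guards} gives (i). Otherwise take $P$ and $\Pi$ as above, and let $X$ be the part of $P$ before $\Pi_0$. If $\Pi_{[0,\infty)}$ avoids $O\cup\dom X$, then $PP^+$ satisfies (ii).

Suppose instead that $\Pi_{k^*+1}$ is its first tile to meet $O\cup\dom X$. Close $\Pi_{[0,k^*+1]}$ into a simple loop by a grid path in $O\cup\dom X$ that returns through the last tile of $X$. Since $\Pi$ stays within $2q$ of a straight line, the loop lies in $B_{3R}$. In particular $X\Pi_{[0,k^*]}$ is confined. The ray below a low edge in the band starts on the right of the loop and never meets it again. So the right side of the loop is its outside.

The last visit of $PP^+$ to $\Pi_{[0,k^*]}$ occurs before $z_1$. It is therefore at a tile $\Pi_k$, and $k\ge q$. Let $Z'$ be $X\Pi_{[0,k]}$ followed by the rest of $PP^+$. This rest avoids the loop and contains $z_1$, so it lies outside. Thus its first tile $e$ is reached by leaving $\Pi_k$ on the right side of $\Pi$. Put $\delta=\Pi_{[k-q,k]}$.

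Choose $j_0$ so that $\Pi_k+j_0w$ is at the middle of the band. All the translates considered in (iii) then lie well inside the band. Take one of the paths defining $D$, preceded by $\Pi_k$, and translate it by $jw$. It leaves $P$ to the right at $\Pi_{k'}$, where $k'=k+jq$. Until it meets $\Pi$ it lies in $\Omega$, and hence in $F$.

It cannot first meet $\Pi$ at an index greater than $k'$. Indeed the returning tile would be in $F$, contrary to Lemma~\ref{lem:detour}(a). It avoids the indices in $[k'-q,k']$ by definition. If it first met $\Pi$ at a smaller index, Lemma~\ref{lem:arc} would give a walk in $F$ from $\Pi_{k'}$ to $\Pi_{k'+q}$ through $\Omega$, which is again impossible. So $D+jw$ lies in $F$ and in $\Omega$. Two of these sets are disjoint by Lemma~\ref{lem:detour}(a), since they are attached to different tiles of $P$.
\end{proof}

\section{Basic Structures}\label{sec:struct}

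We now describe what can grow after each outcome of Proposition~\ref{prop:long}. In this section $(S,\Lambda)$ has size $s$, the rank of $\Lambda$ is $r\le1$, and $\mathrm H(r')$ is assumed for all $r'>r$.

\begin{lemma}[thin branch]\label{lem:branch}
Let $X$ be an $S$-path whose last tile binds to $e$. Let $S'=(O',e)$ be a system with $O\cup\dom X\subseteq O'\subset B_s$. Suppose that $F(S')$ is $\Lambda'$-thin for a lattice $\Lambda'$ of rank greater than $r$ with a basis in $B_s$. Then every tile of $F(S')$ is covered by a comb of $S$ of size polynomial in $s$.
\end{lemma}
\begin{proof}
The induction hypothesis gives combs of $S'$. Every $S'$-path extends $X$ to an $S$-path, so these are combs of $S$.
\end{proof}

\subsection{Periodic cores}

A tile is \emph{$L$-free} if the tiles on the paths that start from it and stay within distance $L$ of it form a $\Lambda$-thin set. No obstacle is involved, so this depends only on its type. By Lemma~\ref{lem:ext}(b), a tile of a $\Lambda$-thin set $F_\rho(S)$ is $L$-free if the ball of radius $L$ around it lies in $B_\rho$ and contains none of its guards.

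\begin{lemma}[free tiles]\label{lem:core}
There is a polynomial $L$ with the following property. Let $s_1\ge s$, and let a finite $S$-path $Z$ start with $Xu\subset B_{s_1}$. If the tile $u$ lies on a path of $n+1$ tiles that are all $L(s)$-free, then the last tile of $Z$ is covered by a comb of $S$ of size polynomial in $s_1$.
\end{lemma}
\begin{proof}
Move the origin to $u$. We choose a large polynomial $\rho=\rho(s)$, then a much larger polynomial $\Delta$, and put $L=(n+2)\Delta$ and $L_j=L-j\Delta$. The requirements on $\rho$ below do not involve $\Delta$. The sets $T_j$ of $L_j$-free types increase with $j$, so $T_j=T_{j+1}$ for some $j\le n$. Fix this $j$.

\emph{The core.} Let $K$ be the set of tiles reached from $u$ by walks whose types are all in $T_j$. The vectors $v$ with $u+v\in K$ form a lattice that preserves $K$. It contains the difference of any two tiles of $K$ of the same type, so it is nonzero. A spanning tree of the graph of types shows that it is generated by the displacements of walks in $K$ from $u$ of length at most $2n$.

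Choose a maximal independent family $g_1,\dots,g_d$ of these generators, and let $\Lambda_1$ be the lattice they span. Here $d$ is $1$ or $2$. Then $K$ has at most $8n^3$ orbits under $\Lambda_1$. Each orbit has a \emph{representative} at most $8n^3$ steps from $u$ in $K$, and we let $u$ represent its own orbit. Any $a\in K$ is reached from $u$ in $K$ in at most $n^{O(1)}(1+|a|)$ steps, where $|a|$ is the norm of its position.

Let $F^0$ be the $\Lambda$-thin set of tiles on paths from $u$ inside $B_{L_j}$.

\emph{Claim 1. For $a\in K\cap B_\rho$, every path from $a$ that stays within distance $L_{j+1}+2\rho$ of $a$ lies in $F^0$.}

Let $a,a'\in K$ bind, and let $Q$ be a path from $a$ within distance $l<L_j$ of $a$. Since $a$ is $L_j$-free, the walk $a'Q$ is consistent. So each tile of $Q$ lies on a path from $a'$ within distance $l+1$ of $a'$. Iterate along a short walk from $a$ to $u$. The claim follows once $\Delta$ exceeds $2\rho$ plus the length of that walk.

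In particular $K\cap B_\rho$ is consistent. Translating by $\Lambda_1$ shows that all of $K$ is consistent. An \emph{exit} is a path whose first tile is in $K$ and whose second tile is not.

\emph{Claim 2. An exit inside $B_\rho$ meets $K$ only at its first tile. Two exits inside $B_\rho$ with different first tiles are disjoint.}

All the tiles involved lie in $F^0$, so they agree wherever they meet. A failure of either statement gives a path in $B_\rho$ that starts with $a\in K$, continues with a tile $e\notin K$, and ends at some $a'\in K$ other than $a$.

We show by induction on its length that any path $Q$ from $e$, within distance $L_{j+1}$ of $e$, lies in $F^0$. Let $p$ be the position of its next tile. One of the two paths from $a$ to $e$ and from $a'$ to $e$ avoids $p$. Follow it, then follow the part of $Q$ already treated, erase loops, and append the next tile. Claim 1 puts the resulting path in $F^0$. Hence $e$ is $L_{j+1}$-free. Since $T_{j+1}=T_j$, this gives $e\in K$, a contradiction.

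\emph{The exits.} For a representative $a$ and an exit starting with $ae$, let $S_{a,e}=(\dom\{a\},e)$. Consider the tiles on $S_{a,e}$-paths within the polynomial radius required by the induction hypothesis. If $\rho$ is large enough, Claims 1 and 2 allow us to apply Lemma~\ref{lem:thin} to them. So $\Lambda'=\Lambda+\Lambda_1$ has rank $r+d$, and these tiles form a $\Lambda'$-thin set. By $\mathrm H(r+d)$, all of $F(S_{a,e})$ is $\Lambda'$-thin and is covered by combs of polynomial size.

If one of these combs met $K$, Lemma~\ref{lem:small} would give a meeting with polynomial indices. It would lie on an exit inside $B_\rho$, contrary to Claim 2. Thus no exit, however long, meets $K$ again.

\emph{The obstacle.} Let $K'$ be the set of tiles reached from $u$ by walks in $K$ that avoid $O\cup\dom X$. From $u$ on, the path $Z$ runs in $K'$ up to some tile $a$, and then either stops or follows an exit.

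Write each tile of $K$ as its representative plus $\sum_i\kappa_ig_i$, and call the $\kappa_i$ its coordinates. The coordinates of two binding tiles of $K$ differ by at most some $N_0$. Two tiles whose coordinates differ by at most $N_0$ are joined in $K$ by a walk of length at most some $N_1$. Both bounds are polynomial.

Choose $N$, polynomial in $s_1$, with the following property. If a tile of $K$ has a coordinate of absolute value at least $N-N_0$, then it is at distance more than $N_1$ from $O\cup\dom X$, and all exits from it avoid $O\cup\dom X$. The second requirement can be met by Lemma~\ref{lem:comb}(c) and Cramer's rule.

Let $\pi$ truncate all coordinates to $[-N,N]$, and apply it to each tile of a walk in $K'$ from $u$ to $a$. Two consecutive images are either both unchanged, or are joined by a walk of length at most $N_1$ that avoids $O\cup\dom X$. So $\pi(a)$ is reached from $u$ by a path in $K'$ inside a box of polynomial radius.

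If $\pi(a)=a$, this path and $X$ form an $S$-path $X'$ of polynomial radius ending at $a$. The exit followed by $Z$, if any, avoids $O\cup\dom X'$ after $a$, and Lemma~\ref{lem:branch} applies with this obstacle.

Otherwise, take the vector $\pm g_i$ for each truncated coordinate, with the sign of that coordinate. Adding nonnegative multiples of these vectors to $\pi(a)$ gives tiles of $K'$, among them $a$. Consecutive ones are joined by translates of fixed short walks in $K'$, and all exits from them avoid $K$ after the first tile and avoid $O\cup\dom X$. This gives a comb covering $a$.

If $Z$ ends on an exit, take a comb of the corresponding system that covers its last tile, and translate it from $a$ to $\pi(a)$. By Lemma~\ref{lem:comb}(c) it has no vector when $d=2$, and at most one, independent of $g_1$, when $d=1$. Use its base tile, the vectors $\pm g_i$ above, and its own vector if it has one. The walk for $\pm g_i$ goes back along a short exit, through $K'$, and out along the translated exit. The result is a comb of $S$ of polynomial size that covers the last tile of $Z$.
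\end{proof}

\subsection{Rays}

\begin{lemma}[ray]\label{lem:ray}
There is a polynomial $\rho$ with the following property. Let $\Pi$ be a periodic path of period $q$ such that $X\Pi_{[0,\infty)}$ is an $S$-path and $X\Pi_{[0,q]}\subset B_s$. Suppose that $F=F_{\rho(s)}(S)$ is $\Lambda$-thin. Then the last tile of any finite $S$-path $Z$ that starts with $X\Pi_{[0,q]}$ is covered by a comb of size $\rho(s)$.
\end{lemma}
\begin{proof}
Let $w$ be the vector of $\Pi$, and note that $q\le(2s+1)^2$. For a tile $e$ that binds to $\Pi_k$ and avoids $\Pi$, put $S_{k,e}=(\dom\Pi_{[k-q,k+q]},e)$. Let $\rho'$ be the polynomial radius that $\mathrm H(r+1)$ requires for these systems when the origin is at $\Pi_k$. Let $D_{k,e}$ be the set of tiles on paths from $e$ that avoid $\Pi$ and stay within distance $\rho'$ of $\Pi_k$.

Take a ball $W$ of sufficiently large polynomial radius, centred at a tile of $\Pi$ whose index is positive, polynomial, and so large that $W$ misses $B_s$ and $\Pi_{(-\infty,0)}$. For $\rho$ large enough:
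\begin{equation}\label{eq:window}
\text{every path in $W$ that starts at a tile of $\Pi$ and then avoids $\Pi$ lies in $F$.}
\end{equation}
Any configuration of smaller polynomial diameter around a tile of $\Pi$ can be moved near the centre of $W$ by a multiple of $w$.

\emph{Case 1: some $D_{k,e}$ meets $D_{k,e}+jw$ with $j\ne0$.} By \eqref{eq:window} the two sets agree where they meet. So a walk avoiding $\Pi$ leads from $e$ to $e+jw$. Its translates by multiples of $jw$ form a second track through the middle of $W$. This track lies in $F$, avoids $\Pi$, and binds to $\Pi$ at regular intervals. Using it we can bypass any given position of $\Pi$ near the centre. Positions off $\Pi$ in $W$ are avoided by $X\Pi_{[0,\infty)}$ itself.

Hence the tiles of a period at the centre have no guard within distance $L(s)$. All tiles of $\Pi$ are therefore $L(s)$-free, and Lemma~\ref{lem:core} applies with $u=\Pi_0$.

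\emph{Case 2: each $D_{k,e}$ is disjoint from its translates by nonzero multiples of $w$.} By Lemma~\ref{lem:arc}, an $S_{k,e}$-path within distance $\rho'$ of $\Pi_k$ cannot meet $\Pi$, so it lies in $D_{k,e}$. By \eqref{eq:window} and Lemma~\ref{lem:thin}, the lattice $\Lambda'=\Lambda+\Z w$ has rank $r+1$ and $D_{k,e}$ is $\Lambda'$-thin. By $\mathrm H(r+1)$, the set $F(S_{k,e})$ is $\Lambda'$-thin and is covered by combs of polynomial size.

Applying Lemma~\ref{lem:arc} again, every arc that starts with a tile of $\Pi$ has span at most $q$. Consequently no $S_{k,e}$-path meets $\Pi$. The last inner tile of such an arc is close to its start. By Lemma~\ref{lem:comb}(a), the arc can be replaced by one of polynomial diameter with the same first and last tiles.

We claim that after $\Pi_q$ the path $Z$ meets $\Pi$ only in tiles $\Pi_k$ with $k>q$. While its visits agree with $\Pi$, consecutive visits differ in index by at most $q$. The indices $0,\dots,q$ are already used, so the indices stay above $q$.

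Suppose that the first disagreement occurs at index $k'$, at the end of an arc from $\Pi_k$. If $k'<k$, then $Z$ went from index $q$ to index $k$ without visiting $k'$, so an earlier arc jumps over $k'$. Shorten these one or two arcs and move them to the centre of $W$. Follow $X\Pi_{[0,\infty)}$, take the jumping arc if there is one, walk along $\Pi$ to the start of the last arc, and follow that arc up to its last tile but one. This walk lies in $F$ by \eqref{eq:window} and avoids the position of the disagreement. By Lemma~\ref{lem:ext}(a) the disagreeing tile is in $F$, which contradicts consistency. The claim is proved.

So $Z$ ends either on $\Pi_{[0,\infty)}$, which is covered by combs with the single vector $w$, or with an $S_{k,e}$-path for some $k\ge q$. By Lemma~\ref{lem:comb}(c), each comb of $S_{k,e}$ has at most one vector, and it is independent of $w$. By Cramer's rule there is a polynomial $k_0\ge q$ such that $F(S_{k,e})$ misses $B_s$ whenever $k\ge k_0$.

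If $k<k_0$, apply Lemma~\ref{lem:branch} with the obstacle $O\cup\dom(X\Pi_{[0,k+q]})$. If $k\ge k_0$, translate a comb of $S_{k,e}$ covering the end of $Z$ back to an index in $[k_0,k_0+q)$. All $S_{k,e}$-paths at this index and at later ones extend initial parts of $X\Pi_{[0,\infty)}$ to $S$-paths. Use the backbone of the translated comb as a tooth. As a new backbone, go from its base tile back to $\Pi$, along one period, and out to the base tile translated by $w$. This comb of $S$ has polynomial size and covers the last tile of $Z$.
\end{proof}

\section{Description of the Maximal Assembly in Polynomial Time}\label{sec:main}

\begin{theorem}\label{thm:H}
The statement $\mathrm H(r)$ holds for $r=2,1,0$.
\end{theorem}
\begin{proof}
A lattice of rank 2 with a basis in $B_s$ has index at most $2s^2$. If $F_{2s^2+s+1}(S)$ is thin for it, no $S$-path has more than $2s^2$ tiles, and all $S$-paths lie in this box. This proves $\mathrm H(2)$.

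Let $r\le1$ and assume the statement for higher ranks. Put $R(s)=s^{C'}$ for a large constant $C'\ge C$, and
\[
R=R(s),\qquad s^*=R^2,\qquad R^*=R(s^*).
\]
Let $\rho\ge(R^*)^2$ be a polynomial in $s$ that bounds the radii and comb sizes in Lemmas~\ref{lem:branch}, \ref{lem:core} and \ref{lem:ray} for the parameter $3R^*$. Let $\mathcal C$ be the set of tiles covered by combs of $S$ of size $\rho$. It contains $F_\rho(S)$. By Lemma~\ref{lem:comb}(b) we can choose $\rho_r\ge\rho$ so that the hypothesis of $\mathrm H(r)$ makes $\mathcal C$ a $\Lambda$-thin set. It remains to prove that $F(S)\subseteq\mathcal C$.

Otherwise, let $Z$ be a shortest $S$-path whose last tile $z$ is not in $\mathcal C$. Its other tiles lie in $\mathcal C$, so they do not conflict with $F_\rho(S)$. If $z$ does not conflict with $F_{R^2}(S)$, apply Proposition~\ref{prop:long} to $S$, $R$ and $Z$.

If $z$ does conflict with $F_{R^2}(S)$, we first add its position to the obstacle. Let $Y$ be an $S$-path in $B_{R^2}$ ending at the tile that conflicts with $z$. Remove $z$ from $Z$. Let $Y_1$ be the initial part of $Y$ ending at the last remaining tile of $Z$ that lies on $Y$, and let $Z^*$ be what follows that tile. If there is no such tile, $Y_1$ is empty and $Z^*$ is all that remains. Since $z\notin F_{R^2}(S)$, the path $Z^*$ is nonempty.

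Let $S^*$ have obstacle $O\cup\dom Y$ and start at the first tile of $Z^*$. For every $S^*$-path $Q$ with the same last tile as $Z^*$, the walk $Y_1Qz$ is an $S$-path. So the last tile of $Z^*$ is not in $F_{(R^*)^2}(S^*)$. This set is contained in $F_\rho(S)$, so it is $\Lambda$-thin and does not conflict with $Z^*$. Apply Proposition~\ref{prop:long} to $S^*$, $R^*$ and $Z^*$, and complete the resulting path by $Y_1$ and $z$.

In both cases we have an $S$-path ending at $z$ with one of the three outcomes. Write $(\bar s,\bar R)$ for the parameters used, $(s,R)$ or $(s^*,R^*)$.

In outcome (i), the $n+1$ tiles are $L(\bar s)$-free, provided that $\bar R-n>L(\bar s)$. Lemma~\ref{lem:core} gives $z\in\mathcal C$. In outcome (ii), Lemma~\ref{lem:ray} gives $z\in\mathcal C$.

In outcome (iii), put $S'=(\dom\delta,e)$ and $\Lambda'=\Lambda+\Z w$, with the origin at the last tile of $\delta$. Their size $s'$ is polynomial in $\bar s$ and $\log\bar R$. So for $C'$ large, $\sqrt{\bar R}$ exceeds both $\rho_{r+1}(s')$ and the range of translates that Lemma~\ref{lem:thin} needs at this radius. That lemma shows that $\Lambda'$ has rank $r+1$ and that $F_{\rho_{r+1}(s')}(S')$ is $\Lambda'$-thin. By $\mathrm H(r+1)$, so is $F(S')$. Enlarge the obstacle to include $O$ and the whole path up to the end of $\delta$. This preserves thinness, and $z$ is still reached. Lemma~\ref{lem:branch} gives $z\in\mathcal C$.

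Each outcome contradicts the choice of $z$.
\end{proof}

\begin{lemma}[growth in a box]\label{lem:box}
Let $O\subset B_{\rho-1}$. In time polynomial in $\rho$ and $n$, one can either compute $F_\rho(S)$ and certify that it is consistent, or find two conflicting $S$-paths in $B_\rho$.
\end{lemma}
\begin{proof}
Greedily build a maximal consistent set $A$ of tiles in $B_\rho\setminus O$, each joined to $I$ by a walk in $A$. Check that $I\subseteq A$. Then consider every $z\in A$ and every tile $z'\notin A$ that binds to $z$ at a position $p\in B_\rho\setminus O$. By maximality $A$ occupies $p$. Check by graph search that every walk in $A$ from $I$ to $z$ visits $p$. A failed check exhibits two conflicting $S$-paths. If all checks succeed, induction on the length shows that every $S$-path in $B_\rho$ lies in $A$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a polynomial $p$ such that the following holds for every 1-TAS $(T,\sigma)$ whose seed occupies the origin. Put $s=\max(2,|T|,|\sigma|)$.
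\begin{enumerate}
\item If no two producible assemblies contained in $B_{p(s)}$ conflict, then the system is confluent.
\item If the system is confluent, then $\amax$ is a union of polynomially many sets $z+\N v+\N v'$, where the tile $z$ and the vectors $v,v'$ lie in $B_{p(s)}$.
\item A deterministic polynomial-time algorithm decides whether the system is confluent. It returns two conflicting producible assemblies, or a description of $\amax$ as in 2.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S$ be the system of $(T,\sigma)$ and $\rho=\rho_0(s)$. Statements 1 and 2 follow from $\mathrm H(0)$ with $p=2\rho_0$, taking $v=v'=0$ for the seed tiles. Lemma~\ref{lem:box} with radius $\rho$ then decides confluence.

Suppose that the system is confluent. Put $N=8\rho^2$ and compute $F^*=F_{\rho(1+2N)}(S)$. Enumerate all $z\in F_\rho(S)$ and $v,v'\in B_{2\rho}$ such that $v'=0$ or $v,v'$ are independent. For each triple form the sets of tiles
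\begin{align*}
A_1&=\{a\in B_\rho: a+iv\in F^*\text{ for }0\le i\le N\},\\
A_2&=\{a\in B_\rho: a+iv+jv'\in F^*\text{ for }0\le i,j\le N\}.
\end{align*}
Accept the triple if a walk in $A_1$ joins $z$ to $z+v$ and a walk in $A_2$ joins $z$ to $z+v'$. This takes polynomial time, and every comb of size $\rho$ yields an accepted triple. We must show that an accepted triple covers only tiles of $F(S)$.

Consider
\[
A=F_\rho(S)\cup(A_1+\N v)\cup(A_2+\N v+\N v').
\]
Write each tile of $A$ as $a+iv+jv'$ with $a\in B_\rho$, taking an index to be $0$ when its vector is zero or absent. If two tiles of $A$ share a position, their corresponding indices differ by at most $N$, by Cramer's rule. Subtract from both the smaller $i$ and the smaller $j$. We obtain two tiles of $F^*$ at one position, so they are equal. Thus $A$ is consistent. Likewise a tile of $A$ meeting $O$ would have indices at most $N$ and so belong to $F^*$, which is impossible.

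Each tile $z+iv+jv'$ is joined to $I$ by a walk in $A$, so it belongs to $F(S)$. The algorithm returns the accepted triples and the seed tiles.
\end{proof}

\begin{corollary}
Given a 1-TAS, one can decide in polynomial time whether it is confluent and, if it is, whether $\amax$ is finite, whether a given tile type occurs in it, and which tile it places at a position written in binary.
\end{corollary}
\begin{proof}
The first three answers are read off the output of the algorithm. For the last, solve for each returned triple a linear system with at most two unknowns and independent columns, and check that the solution is in $\N$.
\end{proof}

\begin{example}[a distant first conflict]\label{ex:cubic}
For $k\ge3$, take a one-tile seed at the origin and types $c_1,\dots,c_k$ that grow a column north of it. Add types $a_0,\dots,a_k$, where $a_1$ binds north of $a_0$ and each of $a_2,\dots,a_k,a_0$ binds east of its predecessor. Add types $b_0,\dots,b_{k+1}$ forming a cycle in the same way. The east glue of the seed equals the west glue of $a_0$, and the east glue of $c_k$ equals the west glue of $b_0$. No other glues match. There are $3k+3$ types besides the seed.

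Two rays grow, with vectors $(k,1)$ and $(k+1,1)$. In column $x\ge1$ the first has height at most $x/k+1$, and the second has height at least $k+(x-1)/(k+1)$. They are disjoint for $x\le k(k+1)(k-2)$. They eventually cross, because the first has the larger slope, and they share no type. So the system is not confluent, and the polynomial in Theorem~\ref{thm:main} must be at least cubic.
\end{example}

\section{Conclusion}\label{sec:concl}

A box of polynomial radius around the seed determines whether a planar 1-TAS is confluent and, if it is, its whole maximal assembly. Planarity is used to compare translated paths by their turns, to make an arc cross its translate, and to enclose a path by a loop. None of these steps is available in three dimensions, where confluent systems simulate Turing machines \cite{CFS}.

Three questions remain. We have not optimized the exponent, and it would be interesting to know whether a cubic radius suffices. Our linear sets may overlap, whereas those of a quipu \cite{DHJ} are disjoint, and we have not bounded the size of a smallest quipu. Finally, for a system that is not confluent our method only finds a conflict. It says nothing about the shape of the different maximal assemblies.

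\small
\begin{thebibliography}{99}

\bibitem{ACG} L.~Adleman, Q.~Cheng, A.~Goel, M.-D.~Huang, D.~Kempe, P.~Moisset de Espan\'es and P.~Rothemund. Combinatorial optimization problems in self-assembly. \emph{STOC 2002}, 23--32.

\bibitem{CFS} M.~Cook, Y.~Fu and R.~Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. \emph{SODA 2011}, 570--589.

\bibitem{DPS} D.~Doty, M.~Patitz and S.~Summers. Limitations of self-assembly at temperature 1. \emph{Theoretical Computer Science} 412:145--158, 2011.

\bibitem{DHJ} J.~Durand-Lose, H.~J.~Hoogeboom and N.~Jonoska. Deterministic 2-dimensional temperature-1 tile assembly systems cannot compute. arXiv:1901.08575, 2019.

\bibitem{IR} S.~Ivanov and D.~Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. \emph{ICALP 2026}, LIPIcs 374, article 115. arXiv:2405.18630.

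\bibitem{MPSTWW} P.-\'E.~Meunier, M.~Patitz, S.~Summers, G.~Theyssier, A.~Winslow and D.~Woods. Intrinsic universality in tile self-assembly requires cooperation. \emph{SODA 2014}.

\bibitem{MR} P.-\'E.~Meunier and D.~Regnault. Directed non-cooperative tile assembly is decidable. \emph{DNA 27}, LIPIcs 205, 6:1--6:21, 2021. See also: On the directed tile assembly systems at temperature 1, arXiv:2011.09675.

\bibitem{MRW} P.-\'E.~Meunier, D.~Regnault and D.~Woods. The program-size complexity of self-assembled paths. \emph{STOC 2020}. arXiv:2002.04012.

\bibitem{MW} P.-\'E.~Meunier and D.~Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. \emph{STOC 2017}, 328--341.

\bibitem{Pap} C.~Papadimitriou. On the complexity of integer programming. \emph{Journal of the ACM} 28(4):765--768, 1981.

\bibitem{PSS} M.~Patitz, R.~Schweller and S.~Summers. Exact shapes and Turing universality at temperature 1 with a single negative glue. \emph{DNA 17}, LNCS 6937, 175--189, 2011.

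\bibitem{RW} P.~Rothemund and E.~Winfree. The program-size complexity of self-assembled squares. \emph{STOC 2000}, 459--468.

\bibitem{Win} E.~Winfree. \emph{Algorithmic Self-Assembly of DNA}. PhD thesis, California Institute of Technology, 1998.

\end{thebibliography}
\end{document}
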